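# The optimal exponent for root finding in uniform random recursive dags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix ℓ ≥ 2. We show that the smallest confidence set that contains the first vertex of an unlabeled uniform random recursive ℓ-dag with probability 1−ε has size $(\log(1/\varepsilon))^{3+\frac1{\ell-1}+o(1)}$. A polynomial-time algorithm attains this size. The previous upper bound was superpolynomial in 1/ε. In particular, root finding is strictly easier in ℓ-dags than in random recursive trees, as conjectured by Briend, Calvillo and Lugosi.

## 1. Introduction

Each integer $t\ge2$ makes ℓ independent uniform *choices* in $[t-1]$. The distinct vertices it chooses are its *parents*, and it is their *child*. The uniform random recursive ℓ-dag $G_n$ is the simple undirected graph on $[n]$ that joins each vertex to its parents.

A *rule* is a possibly randomized map that selects a set of vertices of a graph and is equivariant under relabeling. Let $K_\ell(\varepsilon)$ be the least $K$ such that, for every $n$, some rule selects at most $K$ vertices of $G_n$ and includes vertex 1 with probability at least $1-\varepsilon$. Write $L=\log(1/\varepsilon)$.

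**Previous results.** Briend, Calvillo and Lugosi [4] proved that, for small ε,
$$K_\ell(\varepsilon)\le c_0\,\varepsilon^{-1}L^{c_1L/\ell}.$$
For fixed ℓ this is $\exp(O(L\log L))$. To my knowledge it is still the best known bound for $\ell\ge2$. They conjectured that root finding is easier for $\ell\ge2$ than for trees, so that size $\exp(O(L/\log L))$ should suffice. They also asked for lower bounds.

For trees, $K_1(\varepsilon)=\exp(\Theta(\sqrt L))$. The lower bound is due to Bubeck, Devroye and Lugosi [5], and the upper bound to Addario-Berry, Fontaine, Khanfir, Langevin and Têtu [2]. Recent work on graphs with cycles [3, 8] treats a different model, a recursive tree with Erdős–Rényi noise, for which [8] obtains size $O(L/\varepsilon)$.

**New result.** Put
$$\beta=\frac{\ell}{\ell-1},\qquad \gamma=2+\beta=3+\frac1{\ell-1}.$$

> **Theorem.** Fix $\ell\ge2$. There is $C=C(\ell)$ such that, as $\varepsilon\to0$,
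> $$\frac{L^{\gamma}}{(\log L)^{C}}\le K_\ell(\varepsilon)\le L^{\gamma+o(1)}.$$
> The upper bound is attained, for every $n$, by a rule that runs in time polynomial in $n$. The lower bound holds for every rule and for each $n\ge L^\gamma$.

For example, $K_2(\varepsilon)=(\log(1/\varepsilon))^{4+o(1)}$. We do not treat the Cooper–Frieze model, which is also studied in [4].

**Method.** The algorithm repeatedly deletes vertices of degree at most ℓ. Errors in the recovered edge directions can be traced to the few vertices that are deleted with degree less than ℓ. We set aside about $L$ blocks around such vertices, each of size about $L^{1+\beta}$. Outside these blocks we can estimate the number of ancestors of each vertex, and so discard young vertices safely. The lower bound is a switching argument.

Peeling was used to infer ages in [10] and [1]. The comparison of ancestor sets with branching random walks and Yule processes comes from Devroye and Janson [7] and Janson [9]. Janson showed that vertex $t$ typically has order $t^{1-1/\ell}$ ancestors, which he calls descendants; see also [6]. We prove the tail estimates that we need.

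**Conventions.** Positive constants $c,C$ depend only on ℓ and may change from line to line. We assume that $L$ is large. For real $s$, let $[s]=\{1,\dots,\lfloor s\rfloor\}$.

Arcs point from child to parent. $\mathrm{Anc}(D)$ is the set of vertices reachable from $D$, and $\mathrm{Desc}(D)$ is the set of vertices from which $D$ is reachable. Both include $D$.

Let $\mathcal F_t$ be generated by the choices of the vertices in $[t]$. A random set $X$ is *adapted* if $\{t\in X\}\in\mathcal F_t$ for all $t$. The first $k$ elements of an adapted set form an adapted set. We use the usual upper-tail Chernoff bounds for sums of bounded nonnegative adapted variables whose conditional means have a deterministically bounded sum.

## 2. Growth estimates

**Lemma 1.** Let $(Z_t)_{t\ge s}$ be an adapted process of positive integers with increments in $\{0,1\}$. Put $r_t=\mathbb P(Z_{t+1}>Z_t\mid\mathcal F_t)/Z_t$. Conditionally on $\mathcal F_s$:

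(a) If $Z_s\le h$ and $\sum_t r_t\le\rho$ for a constant ρ, then $\sup_t Z_t\le 3e\,h\,e^{\rho}$ with probability at least $1-e^{-h}$.

(b) If $Z_s\ge2j$ for an integer $j\ge1$, then for each $t$, with probability at least $1-e^{-10j}$,
$$Z_t\ge \tfrac12e^{-10}Z_s\exp\Big(\sum_{w=s}^{t-1}r_w\Big).$$

*Proof.* (a) Let $j=\lceil h\rceil$ and $f(z)=z(z+1)\cdots(z+j-1)$. Since $f(z+1)=(1+j/z)f(z)$, the process $f(Z_t)\exp(-j\sum_{w<t}r_w)$ is a supermartingale. Hence $\mathbb E\sup_t Z_t^j\le(3he^\rho)^j$. Apply Markov's inequality.

(b) Let $f(z)=\prod_{i=1}^j(z-i)^{-1}$. Since $f(z+1)=(1-j/z)f(z)$, the process $f(Z_t)\exp(j\sum_{w<t}r_w)$ is a supermartingale. Apply Markov's inequality, using $z^{-j}\le f(z)\le(z/2)^{-j}$ for $z\ge2j$. ∎

The calculation in (a) also applies in continuous time to a Yule process, with ρ equal to the rate times the duration.

**The comparison tree.** Let $\mathcal T(w)$ be the infinite ℓ-ary tree with independent uniform $[0,1)$ variables on its edges. The root has *position* $w$ and *weight* $w$. Along an edge carrying $U$, position $x$ becomes $1+\lfloor(x-1)U\rfloor$ and the weight is multiplied by $U$. By induction, every node satisfies
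$$\text{weight}-\text{depth}\le\text{position}\le\text{weight}+1.\tag{1}$$
The sum of the ℓ-th powers of the weights at depth $k$ has mean $w^\ell(\ell/(\ell+1))^k$. So for $w\le t$, with probability at least $1-t^{-2}$,
$$\text{every node of weight at least 1 has depth at most }C\log t.\tag{2}$$

We couple independent trees $\mathcal T(w)$, $w\in D$, with the dag as follows. Go through the positions $x\ge2$ in decreasing order. If some nodes occupy $x$, select one by a fixed rule and use the positions of its successors as the choices of $x$. Otherwise use fresh choices. The dag has the correct law, and every vertex of $\mathrm{Anc}(D)$ is occupied.

On the time scale $-\log(\text{weight})$, each edge lives for an exponential time of mean 1 and is then replaced by ℓ edges. Let $J$ count the non-root nodes of weight at least $a$ in $k$ independent copies of $\mathcal T(w)$. As a function of $\log(w/a)$, it jumps at rate $k\ell+(\ell-1)J$, and
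$$(\ell-1)(1+J)\le k\ell+(\ell-1)J\le(\ell-1)(2k+J).\tag{3}$$

**Lemma 2.** Let $h\ge1$.

(a) For fixed $D\subseteq[\tau]$ with $|D|\le h$ and $1\le s\le\tau$, we have $|\mathrm{Anc}(D)\setminus[s]|\le Ch(\tau/s)^{\ell-1}$ with probability at least $1-e^{-h}$.

(b) For $u\le t$, we have $|\mathrm{Desc}(u)\cap[t]|\le Ch(t/u)^\ell$ with probability at least $1-e^{-h}$.

(c) With probability $1-O(1/t)$, all degrees and all directed path lengths in $G_t$ are at most $C\log t$.

*Proof.* (a) By (1), it suffices to count nodes of weight at least $\lfloor s\rfloor$. Raise all root weights to τ, and use (3) and Lemma 1(a).

(b) Use Lemma 1(a) with $r_w\le\ell/w$.

(c) The degree bound follows from Chernoff's inequality. Following a fixed sequence of choice indices from a fixed vertex gives the same law as the positions along a branch of the tree. So the first moment bound behind (2) also bounds the path lengths. ∎

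**Lemma 3.** Let $3\le s\le t$, and let $U\subseteq[s]$ be $\mathcal F_s$-measurable with $|U|\ge2j$. With conditional probability at least $1-te^{-10j}$,
$$|\mathrm{Desc}(U)\cap[t]|\ge c\min\{|U|(t/s)^\ell,\ t/\log t\}.$$

*Proof.* Put $Z_w=|\mathrm{Desc}(U)\cap[w]|$. Then
$$r_w=\frac{1-(1-Z_w/w)^\ell}{Z_w}\ge\frac{\ell-\ell^2Z_w/w}{w}.$$
Apply Lemma 1(b) from every starting time between $s$ and $t$, with a union bound. Let $u$ be the last time in this range with $Z_u>u/\log t$, or $u=s$ if there is none. Then $\sum_{w=u}^{t-1}r_w\ge\ell\log(t/u)-C$. Hence $Z_t\ge cZ_u(t/u)^\ell$, which gives the claim in both cases. ∎

## 3. Vertices with few ancestors

In the infinite dag, define
$$X_m=\{x:|\mathrm{Anc}(x)|\le m\},\qquad\lambda_m=L+\log m.$$
The set $X_m$ is adapted and contains the parents of each of its members.

**Lemma 4.** If $m\ge L^2$, then $|X_m|\le m^\beta\log^6m$ with probability at least $1-Ce^{-\lambda_m}$.

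*Proof.* For a large constant $C_1$, set
$$j=\lceil\lambda_m\rceil,\quad s=\lceil m\log^2m\rceil,\quad t=\lceil s(C_1j)^{1/\ell}\rceil,\quad T=\lceil s^\beta\rceil.$$
Then $j^2\le4m$ and $s\le t\le T\le m^3\le e^{3j}$.

Call $x\in[s]$ *poor* if it has fewer than $2j$ descendants in $[t]$. By Lemma 3, a fixed $2j$-subset of $[s]$ has at least $4j^2$ descendants in $[t]$, except with probability $e^{-7j}$. In that case its members are not all poor. If at least $s/2$ vertices are poor, then at least a fraction $4^{-2j}$ of these subsets are entirely poor. By Markov's inequality this has probability at most $16^je^{-7j}\le e^{-j}$.

For each $x$ that is not poor, apply Lemma 3 to $\mathrm{Desc}(x)\cap[t]$ between times $t$ and $T$. Note that $2j(T/t)^\ell\ge c(T/s)^\ell\ge cT$. So, except with probability $sTe^{-10j}\le e^{-j}$, every such $x$ has at least $cT/\log m$ descendants in $[T]$. Counting pairs $(x,y)\in[s]\times[T]$ with $x\in\mathrm{Anc}(y)$ gives
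$$\frac{c\,sT}{\log m}\le mT+s\,|[T]\setminus X_m|.$$
Hence $|X_m\cap[T]|\le(1-\alpha)T$, where $\alpha=c/\log m$.

Condition on $\mathcal F_T$ and assume this last inequality. For $w\ge T$ put $z_w=\lfloor(1-\alpha)T\rfloor+|X_m\cap(T,w]|$. Then $T/2\le z_w\le w$, and $z_w$ increases with conditional probability at most $(z_w/w)^2$. The decrement $1/z_w-1/z_{w+1}$ lies in $[0,4/T^2]$. Its conditional mean is at most
$$\frac{z_w}{w^2(z_w+1)}\le\frac1{w(w+1)}.$$
These bounds sum to $1/T$. By Chernoff's inequality, the total decrement is at most $(1+\alpha/2)/T$, except with probability $e^{-c\alpha^2T}\le e^{-\lambda_m}$. Since $1/z_T\ge(1+\alpha)/T$, we obtain $|X_m|\le\sup_w z_w\le2T/\alpha\le m^\beta\log^6m$. ∎

A *scale* is a power of two that is at least $L^2$. Let $m_0$ be the smallest scale. For a scale $m$ and a large constant $C_0$, set
$$\tau_m=\Big\lfloor\Big(\frac{m^\ell}{\lambda_m\log^2m}\Big)^{\frac1{\ell-1}}\Big\rfloor,\quad T_m=\lfloor m^\beta\log^7m\rfloor,\quad N_m=\lambda_m^{1+\beta}(\log m)^{10\ell},\quad\Delta_m=C_0\lambda_m.$$
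The numbers $\tau_m$ increase with $m$ and satisfy $m\le\tau_m\le m^2$. For a finite vertex set $A$ spanning $e(A)$ edges, define
$$\delta(A)=\ell|A|-e(A).$$

**Lemma 5.** With probability at least $1-\varepsilon/2$, the following hold for all scales $m$.

- **(G1)** $|X_{2m}|\le T_m$.
- **(G2)** $\delta(X_{2m}\cap[n])\le\Delta_m$ for every $n$.
- **(G3)** $|\mathrm{Anc}(D)|\le m/2$ whenever $D\subseteq[\tau_m]$ and $|D|\le\Delta_m+1$.
- **(G4)** Every $u>\tau_m$ has at most $N_m$ descendants in $X_{2m}$.
- **(G5)** For all integers $s\ge2$ and all $U\subseteq[s]$ with $|U|\log s\ge L$, at least $20|U|\log s$ vertices of $(s,s^{41}]$ have a parent in $U$.

*Proof.* We show that (G1)–(G4) fail at scale $m$ with probability at most $Ce^{-\lambda_m}=C\varepsilon/m$. These bounds sum to $O(\varepsilon/L^2)$.

Lemma 4 gives (G1). Let $X'$ consist of the first $T_m$ elements of $X_{2m}$, so that $X'=X_{2m}$ under (G1). A vertex can join $X'$ only if all its choices lie in $X'$.

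(G2) The conditional probability that $t+1$ joins $X'$ and repeats a choice is at most $\ell^2\min(1,T_m/t)/t$. These bounds sum to $O(\log m)$. So, except with probability $e^{-\lambda_m}$, there are $O(\lambda_m)$ such vertices. Only these vertices and the root contribute to $\delta(X'\cap[n])$, and each contributes at most ℓ.

(G3) There are $\exp(O(\lambda_m\log m))$ sets $D$. Apply Lemma 2(a) to each, with $h=C\lambda_m\log m$ and $s=(h\tau_m^{\ell-1})^{1/\ell}$. This gives
$$|\mathrm{Anc}(D)|\le Cs\le Cm(\log m)^{-1/\ell}\le m/2.$$
If $s>\tau_m$, the first inequality is trivial.

(G4) Only vertices $u\in X'$ matter. The $i$-th element $u$ of $X'$ is a stopping time. The process counting its descendants in $X'$ has $r_t\le(\ell/t)\min(1,T_m/t)$. If $u>\tau_m$, then $\sum_t r_t\le\ell\log(T_m/\tau_m)+C$. Apply Lemma 1(a) with $h=4\lambda_m$, and take a union bound over $i\le T_m\le m^3$. The resulting bound is $C\lambda_m(T_m/\tau_m)^\ell\le N_m$.

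(G5) Let $|U|=k$. The number of vertices of $(s,s^{41}]$ whose first choice is in $U$ is a sum of independent indicators with mean at least $40k\log s$. It is below $20k\log s$ with probability at most $s^{-5k}$. The union bound is at most $\sum_{s,k:\,k\log s\ge L}s^{-4k}\le e^{-2L}$. ∎

## 4. The algorithm

A *peeling* deletes vertices one at a time, each having degree at most ℓ when it is deleted. The *targets* of a vertex are its neighbors still present at that moment. A vertex is *deficient* if it has fewer than ℓ targets. It is *regular* if it has ℓ distinct parents and these are its targets. The algorithm cannot observe regularity.

Deleting a vertex with $d$ targets lowers δ by $\ell-d$. Every nonempty induced subgraph has a vertex of degree at most ℓ, namely its largest vertex. So any peeling of $A$ can be completed, and it has at most $\delta(A)$ deficient vertices. Restricting a peeling to a subset $X$ shows that
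$$\delta(A)\le\delta(X)\quad\text{if $A$ remains after a peeling of $G_n$ and }A\subseteq X\subseteq[n].\tag{4}$$

During a peeling, the *cone* of a present vertex consists of that vertex and the cones of its deleted neighbors. A cone is frozen when its vertex is deleted.

If $n<m_0$, output all vertices. Otherwise start with $A=[n]$ and run the following *stage* for each scale $m\le n$, in decreasing order. Ties are broken by a uniformly random order of the vertices.

> **Step 1.** Begin a fresh trial peeling of the graph induced by $A$. Repeatedly use the first applicable instruction.
>
> (i) If a present vertex has degree less than ℓ and cone size at most $(\ell+1)N_m$, call its cone a *block* and call the vertex its *apex*. Remove the block from $A$ permanently, undo the other trial deletions, and restart Step 1.
>
> (ii) If a present vertex has degree ℓ and cone size at most $N_m$, delete it in the trial.
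>
> (iii) Go to Step 2.
>
> **Step 2.** Complete the trial peeling arbitrarily. Let $\mathrm{Reach}(y)$ be the set of vertices reachable from $y$ by following targets, including $y$. Permanently remove from $A$ every $y$ with $|\mathrm{Reach}(y)|>m/2$. Call these vertices *filtered*.

If a block contains a vertex, it contains all neighbors deleted before that vertex in the trial. The same holds for the filtered set. Removing these sets in trial order, with the apex last in a block, therefore preserves targets. So all permanent removals together form one peeling of $G_n$, the *global peeling*. Let $F$ be the final set $A$, and complete the global peeling arbitrarily on $F$.

Put $\kappa=12\ell+2$ and $B=41^\kappa$. Let $m_*$ be the smallest scale that is at least $e^{2BL}$. Blocks from stages $m\le m_*$ are *recorded*. Let $W$ be the union of $F$ and the recorded blocks. The output is
$$S=\{y\in W:\text{ all targets of $y$ in the global peeling lie in }W\}.$$
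Each restart removes a vertex, so the running time is polynomial.

## 5. Proof of the upper bound

Assume $n\ge m_0$ and (G1)–(G5).

### 5.1 One stage

**Lemma 6.** Stage $m$ starts with $A\subseteq X_{2m}$ and ends with $A\subseteq X_m$. Throughout the stage, $\delta(A)\le\Delta_m$. The stage creates at most $\Delta_m$ blocks. Every vertex it filters is regular and exceeds $\tau_m$.

*Proof.* At the first stage $n<2m$, so $A\subseteq X_{2m}$. At later stages this follows by induction. By (4) and (G2), $\delta(A)\le\Delta_m$. Each block contains a deficient vertex, so there are at most $\Delta_m$ blocks.

Consider the last trial of the stage, and let $A$ be its vertex set.

*Claim: every $x\in A$ with $x>\tau_m$ is deleted in Step 1 and is regular.*

We use downward induction on $x$. By the induction hypothesis, each child of $x$ in $A$ is deleted in Step 1 while $x$ is present, and the cone of that child consists of its own descendants. Consider the moment just before $x$ is deleted in Step 1, or the end of Step 1 if $x$ is not deleted there. At this moment all present neighbors of $x$ are parents of $x$.

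The cone of $x$ lies in the union of $\mathrm{Desc}(x)\cap A$ and the cones of at most ℓ deleted parents. By (G4) and (ii), its size is at most $(\ell+1)N_m$. Since (i) does not apply, $x$ has ℓ parents and all are present. Its cone therefore has size at most $N_m$, so (ii) applies to $x$. Hence this moment is not the end of Step 1, and the claim follows.

Let $D$ be the set of deficient vertices of the completed trial. Then $D\subseteq[\tau_m]$ and $|D|\le\Delta_m$. Put $R=\mathrm{Anc}(D)\subseteq[\tau_m]$. By (G3), $|R|\le m/2$.

Every $y\in A\setminus R$ is regular, again by downward induction. Indeed, its children in $A$ lie outside $R$, so they are regular and are deleted before $y$. Hence all targets of $y$ are parents, and there are ℓ of them because $y\notin D$.

It follows that all targets of a vertex of $A\cap R$ lie in $R$: its parents are in $R$, and its children outside $R$ are deleted before it. Thus, for every $y\in A$,
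$$\mathrm{Anc}(y)\setminus R\ \subseteq\ \mathrm{Reach}(y)\ \subseteq\ \mathrm{Anc}(D\cup\{y\}).$$
By the second inclusion and (G3), no $y\le\tau_m$ is filtered. Filtered vertices therefore lie outside $R$ and are regular. By the first inclusion, an unfiltered vertex has at most $m/2+|R|\le m$ ancestors. ∎

Summing over stages, and using $\gamma\le2\ell$, the blocks from stages $m\le M$ have total size at most
$$C(L+\log M)^\gamma(\log M)^{10\ell+1}\le C(L+\log M)^{\kappa-1}.\tag{5}$$
Also $F\subseteq X_{m_0}$. Since $2\beta\le\gamma$,
$$|F|\le|X_{m_0}|\le CL^\gamma\log^7L.\tag{6}$$

### 5.2 The root is selected

From now on, targets and regularity refer to the global peeling. For a stage $m$, let $E_m$ be the set removed at stages $m'\ge m$. By Lemma 6, every vertex of $E_m\cap[\tau_m]$ belongs to a block.

Each vertex of $E_m$ has at most ℓ neighbors outside $E_m$. Suppose that $\log s\ge\ell$, $s^{41}\le m$ and $|E_m\cap[s]|\log s\ge L$. Then (G5) gives
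$$|E_m\cap[s^{41}]|\ge(20\log s-\ell)|E_m\cap[s]|\ge|E_m\cap[s]|\log s.$$
Iterating, whenever $\log s\ge\ell$ and $s^{41^j}\le m$,
$$|E_m\cap[s]|\log s\ge L\quad\Longrightarrow\quad|E_m\cap[s^{41^j}]|\ge(\log s)^j.\tag{7}$$

**Lemma 7.** For a stage $m>m_*$, the set $E_m$ is disjoint from $[m^{1/B}]$. Consequently, at most $L^\kappa$ vertices of $[m_*^2]$ belong to blocks, recorded or not.

*Proof.* Use downward induction on $m$. By the induction hypothesis, no vertex of $[m]$ is removed at a stage $m'\ge m^B$. So (5) gives $|E_m\cap[m]|\le C(\log m)^{\kappa-1}$.

Put $s=\lfloor m^{1/B}\rfloor$, so that $\log s\ge L$. If $E_m$ met $[s]$, then (7) with $j=\kappa$ would give $|E_m\cap[m]|\ge c(\log m)^\kappa$. This is a contradiction for large $L$.

The last assertion follows from (5) with $M=m_*^{2B}$. ∎

Vertex 1 is not regular, so it is not filtered. By Lemma 7 it lies in no unrecorded block. Hence $1\in W$.

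Any target $z$ of vertex 1 is a child of 1 that is removed after 1. So $z$ is not regular, and it is neither filtered nor in an unrecorded block. Hence $z\in W$. This proves that $1\in S$.

### 5.3 Few late vertices have all their parents in W

The set $W$ depends on the whole graph. We cover it by one of a limited number of small adapted sets.

Put $t_*=m_*^7$. The probability that one of the first $T_{m_*}$ elements of $X_{2m_*}$ exceeds $t_*$ is at most $\sum_{t\ge t_*}(m_*^3/t)^2\le2/m_*$. By this and Lemma 2(c), we may also assume the following, at a cost of at most $\varepsilon/4$ in probability.

- **(G6)** $X_{2m_*}\subseteq[t_*]$, and all degrees and directed path lengths in $G_{t_*}$ are at most $CL$.

Let $V_*$ be the set $A$ at the start of the first stage with $m\le m_*$. Then $V_*\subseteq[t_*]$ and $\delta(V_*)\le CL$. Let $I$ be the set of irregular vertices in $V_*$. We claim that, for a constant $C_2$,
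$$|I|\le C_2L^2.\tag{8}$$
Call an arc $x\to x'$ within $V_*$ *reversed* if $x$ is a target of $x'$. At a vertex with $d$ targets, the number of outgoing reversed arcs minus the number of incoming ones equals its number of parents in $V_*$ minus $d$. This is at most $\ell-d$. The reversed arcs form an acyclic digraph, so they decompose into at most $\delta(V_*)$ directed paths. Each path has length at most $CL$. An irregular vertex is deficient or lies on one of these paths, which proves (8).

Now fix a deterministic set $Y\subseteq[t_*]$ with $|Y|\le C_2L^2$. For $v\notin Y$, let $\Gamma(v,m)$ be the set of vertices of $X_{2m}$ that have a directed path to $v$ avoiding $Y$. Form the union of:

- $Y$ and $X_{m_0}$;
- the first $\lfloor L^{3\kappa}\rfloor$ elements of $\Gamma(v,m)$, for every scale $m\le m_*$ and every $v\notin Y$ with a parent in $Y$.

Let $W_Y$ consist of the first $\lfloor L^{4\kappa}\rfloor$ elements of this union. It is an adapted set.

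The conditional probability that all parents of $t+1$ lie in $W_Y$ is at most $(L^{4\kappa}/t)^2$. Summed over $t+1>L^{9\kappa}$, this is at most 1. So the probability that at least $L^3$ such vertices exist is at most $(e/L^3)^{L^3}$. There are only $e^{O(L^3)}$ sets $Y$. At a further cost of $\varepsilon/4$, we may therefore assume:

- **(G7)** For every such $Y$, fewer than $L^3$ vertices larger than $L^{9\kappa}$ have all their parents in $W_Y$.

**Lemma 8.** $W\subseteq W_I$.

*Proof.* Take $Y=I$. There are $O(L)$ scales up to $m_*$. By (G6) and (8), only $O(L^3)$ vertices $v$ contribute a nonempty set $\Gamma(v,m)$. So the union defining $W_I$ has at most $L^{4\kappa}$ elements, and its truncation removes nothing. In particular $F\cup I\subseteq W_I$.

Let $z\notin I$ lie in a recorded block of stage $m$. Follow targets within the block from $z$ to the apex, which is in $I$. Let $v$ be the last vertex before the first visit to $I$. All vertices from $z$ to $v$ are regular. Hence $v$ has a parent in $I$, and $z\in\Gamma:=\Gamma(v,m)\cap[n]$. It suffices to show that $|\Gamma|\le L^{3\kappa}$.

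First, $\Gamma\subseteq E_m$. Indeed $v\in E_m$. If $x\in[n]\setminus I$ has a parent in $E_m$, then either $x\notin V_*$, or $x$ is regular and is removed before that parent. In both cases $x\in E_m$. Induction along paths to $v$ gives the inclusion.

So $\Gamma\cap[\tau_m]$ consists of block vertices, and Lemma 7 bounds its size by $L^\kappa$. Every other element of Γ descends from some $u\in\Gamma$ with $u>\tau_m$, where $u$ is $v$ or a child of a vertex in $\Gamma\cap[\tau_m]$. By (G4) and (G6),
$$|\Gamma|\le L^\kappa+(1+CL^{\kappa+1})N_m\le L^{3\kappa}.\qquad∎$$

### 5.4 The size of the output

Fix $\eta\in(0,1)$ and put
$$s=\lceil e^{L^\eta}\rceil,\qquad j=\lceil(\kappa+1)/\eta\rceil,\qquad M=s^{41^j}.$$
For $L$ large in terms of η and ℓ, we have $s\ge L^{9\kappa}$ and $M\le m_*$. Each vertex of $S$ lies in one of five classes.

1. *Vertices of $F$.* These are bounded by (6).
2. *Vertices in blocks of stages $m\le M$.* By (5), there are $O_\eta(L^{\gamma+(10\ell+1)\eta})$.
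3. *Vertices of $[s]$ removed at stages $m>M$.* There are fewer than $L$. Otherwise (7), applied at the smallest such stage, would give $L^{\kappa+1}$ block vertices in $[M]$, contradicting Lemma 7.
4. *Vertices of $I$.* There are at most $C_2L^2$.
5. *All other vertices of $S$.* These exceed $s$ and are regular. By the definition of $S$ and Lemma 8, all their parents lie in $W_I$. By (G7), there are fewer than $L^3$.

Thus, with probability at least $1-\varepsilon$, we have $1\in S$ and $|S|\le L^{\gamma+(10\ell+2)\eta}$. This holds for every $n$, once $L$ is large in terms of η and ℓ. Truncate the output if it exceeds this size. Since η is arbitrary, the upper bound follows. ∎

## 6. Proof of the lower bound

In this section $n\to\infty$, and all vertex sets are subsets of $[n]$. Put
$$\Lambda=n^{1/\gamma},\qquad\theta=\log^4n,\qquad\mu=\Lambda(\log n)^{4\ell+3}.$$

Let $g$ be a graph on $[n]$ in which each $t\ge2$ has $d_t\in\{1,\dots,\ell\}$ smaller neighbors. Then
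$$p(g):=\mathbb P(G_n=g)=\prod_{t=2}^n\frac{\mathrm{sur}(d_t)}{(t-1)^\ell},\tag{9}$$
where $\mathrm{sur}(d)\in[1,\ell^\ell]$ is the number of surjections from $[\ell]$ onto $[d]$.

Independently *mark* each $t\ge2$ with probability $q_t=\min(1,\Lambda/t)$. Form $G'\subseteq G_n$ by letting each marked vertex keep only its first choice as a parent. Let $p'$ be the law of $G'$. The notation Anc and Desc still refers to $G_n$.

For a large constant $C_3$, call a pair $(g,v)$ with $p(g)>0$ *good* if:

- at most $\Lambda\log^2n$ vertices of $g$ have exactly one parent; and
- some permutation π of $[n]$ satisfies $\pi(v)=1$ and $p(\pi g)\ge n^{-C_3}p(g)$, and is increasing outside a set of at most μ vertices.

**Lemma 9.** Uniformly in $v\in[n]$, the pair $(G',v)$ is good with probability $1-o(1)$.

*Proof.* The expected number of vertices with one parent is $O(\Lambda\log n)$, so the first condition holds with probability $1-o(1)$. We construct π in four steps.

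**Step 1: a path to the root.** Let Π be the path from $v$ to 1 that follows first choices. With probability $1-o(1)$ it has $O(\log n)$ vertices. Consider the remaining choices of its unmarked vertices. Each is uniform on a set of size at least $\Lambda-1$. So with probability $1-o(1)$ these choices are distinct and lie outside Π. List them as $w_1>\dots>w_r$, where $r=O(\log n)$. On this event Π is an induced path of $G'$.

Condition on such an outcome of Π and of its choices and marks. The choices and marks of all other vertices retain their law. Let $H$ be the directed graph $G'-\Pi$.

**Step 2: paths to marked vertices.** For $w_j>\Lambda$, define
$$\sigma_j=\theta^{-1}(\Lambda w_j^{\ell-1})^{1/\ell},\qquad\nu_j=(\Lambda^2w_j^{\ell-1})^{1/\ell}.$$
We claim that, with probability $1-o(1)$, each $w_j$ has a directed path $Q_j$ in $H$ to a marked vertex $u_j$ such that
$$Q_j\text{ is the only directed path in $H$ from }\{w_j,\dots,w_r\}\text{ to }u_j.\tag{10}$$
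Moreover, $u_j\ge\sigma_j$ if $w_j>\Lambda$, and $u_j=w_j$ otherwise.

If $w_j\le\Lambda$, then $w_j$ is marked and the trivial path works. Otherwise write $w=w_j$ and $\sigma=\sigma_j$. Then
$$\Lambda/\theta\le\sigma\le w/\theta,\qquad w^{\ell-1}/\sigma^\ell=\theta^\ell/\Lambda.$$
It suffices to bound the failure probability for this $j$ by $O(\log^{-2}n)$.

Take independent trees $\mathcal T(w_j),\dots,\mathcal T(w_r)$. Give each node an independent uniform variable $V$, and mark a node at position $x$ if $V\le q_x$. Use the coupling of Section 2 at positions outside Π, with the selected node also supplying the mark. Every vertex reachable in $H$ from $\{w_j,\dots,w_r\}$ is then occupied. Property (2) holds for $\mathcal T(w)$ with $t=n$, except with probability $n^{-2}$.

*Existence of a marked node.* Consider the edges of $\mathcal T(w)$ that cross the weight level $4\sigma$. By (3), their number dominates a Yule population, which is geometric with mean $(w/4\sigma)^{\ell-1}$. So it is at least $(w/4\sigma)^{\ell-1}/\log^2n$, except with probability $\log^{-2}n$. Given these edges, their lower endpoints have independent weights, uniform on $(0,4\sigma)$.

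Count the endpoints with weight at least $2\sigma$ and $V\le\min(1,\Lambda/5\sigma)$. The count is conditionally binomial, with mean at least
$$c\min\{(w/\sigma)^{\ell-1},\theta^\ell\}/\log^2n\ge c\log^2n.$$
So such an endpoint exists, except with probability $O(\log^{-2}n)$. By (1) and (2), its position lies in $[\sigma,5\sigma]$, and it is therefore marked.

*Absence of collisions.* For $2\le y<x$, the expected number of nodes of $\mathcal T(x)$ at position $y$ is
$$\frac{\ell}{x-1}\prod_{z=y+1}^{x-1}\Big(1+\frac{\ell}{z-1}\Big)\le C\frac{x^{\ell-1}}{y^\ell}.\tag{11}$$
For $\sigma\le y<x\le w$, this is at most $C\theta^\ell/\Lambda$. So, except with probability $O(\theta^\ell\log n/\Lambda)$, no node of $\mathcal T(w)$ has a position that is at least σ and lies in $\Pi\cup\{w_{j+1},\dots,w_r\}$.

By (11), the expected number of marked nodes of $\mathcal T(w)$ at positions at least σ is at most
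$$1+C\Lambda w^{\ell-1}\sum_{y\ge\sigma}y^{-\ell-1}\le C\theta^\ell.$$
Condition on the branch to one such node, of length $O(\log n)$ and avoiding $w_{j+1},\dots,w_r$. The rest of the forest consists of $O(\log n)$ independent subtrees. By (11), the probability that a node off the branch shares a position with a node on it is $O(\theta^\ell\log^2n/\Lambda)$. A first moment bound shows that no such branch has a collision, except with probability $O(\theta^{2\ell}\log^2n/\Lambda)$.

Now take a branch to a marked node at position at least σ, and stop at its first marked node. Each of its nodes is the only occupant of its position, and these positions avoid Π. So the branch gives a path $Q_j$ in $H$ to a marked vertex $u_j\ge\sigma$. Any second path in (10) would enter $Q_j$ through an arc outside $Q_j$. The head of that arc would then have a second occupant, which is impossible. This proves the claim.

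**Step 3: the new order.** By (10), the paths $Q_j$ are vertex-disjoint. Reverse all their arcs, and call the resulting digraph $H'$.

Suppose that a walk in $H'$ uses a reversed arc of $Q_j$, then one or more unreversed arcs, and then a reversed arc of $Q_k$. Then $H$ has a path from $w_j$ to $u_k$ that differs from $Q_k$. By (10), $j<k$. Since $H$ and each reversed path are acyclic, $H'$ is acyclic.

Define
$$M=\bigcup_{j:\,w_j>\Lambda}\Big((\mathrm{Anc}(w_j)\setminus[\nu_j])\cup(\mathrm{Desc}(u_j)\cap[\nu_j])\Big).$$
If $H'$ has a nontrivial path from $x$ to $y$, with $x,y\notin M$, then $x>y$. This is clear if the path has no reversed arc. Otherwise, let its first and last reversed arcs belong to $Q_j$ and $Q_k$, so that $j\le k$. Then $x\in\mathrm{Desc}(u_j)$ and $y\in\mathrm{Anc}(w_k)$. Therefore $x>\nu_j\ge\nu_k\ge y$.

We can thus add to $H'$ all arcs $x\to y$ with $x>y$ and $x,y\notin M\cup\Pi$, without creating a cycle. Order $[n]$ by listing Π first, starting from $v$. Then list the other vertices so that every arc of the enlarged digraph points to an earlier vertex. Let π give the ranks in this order. Then $\pi(v)=1$, and π is increasing outside $M\cup\Pi$.

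In the new order, every vertex of Π other than $v$ has one earlier neighbor. Each $w_j$ gains one earlier neighbor on Π, and reversing $Q_j$ transfers this gain to $u_j$. Since $u_j$ is marked, it now has $2\le\ell$ earlier neighbors. All other counts are unchanged. Only $O(\log n)$ counts have changed, so (9) gives $p(\pi G')\ge n^{-C_3}p(G')$.

**Step 4: the number of moved vertices.** With probability $1-o(1)$, Lemma 2(a,b) holds with $h=3\log n$ for all single vertices and all integer thresholds in $[n]$. Since $n=\Lambda^{2+\beta}$,
$$(w_j/\nu_j)^{\ell-1}\le(n/\Lambda^2)^{1/\beta}=\Lambda,\qquad(\nu_j/u_j)^\ell\le(\nu_j/\sigma_j)^\ell=\Lambda\theta^\ell.$$
Hence $|M\cup\Pi|\le C\Lambda\theta^\ell\log^2n\le\mu$. ∎

**Completion of the proof.** Consider a rule that selects at most $n/2$ vertices. Let $f(g,v)$ be the probability that it omits $v$ on input $g$. Then $\sum_vf(g,v)\ge n/2$ for every $g$. By Lemma 9,
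$$\sum_{(g,v)\text{ good}}p'(g)f(g,v)\ge n/2-o(n)\ge1.$$

Marking multiplies the probability of a singleton parent set by at most $n^\ell$. It does not increase the probability of any other parent set. So every good pair satisfies $p(g)\ge n^{-\ell\Lambda\log^2n}p'(g)$.

For each good pair, fix a permutation π as in the definition, and map $(g,v)$ to $\pi g$. Equivariance gives $f(\pi g,1)=f(g,v)$. A permutation that is increasing outside a set is determined by its restriction to that set, so at most $n^{3\mu}$ permutations occur. The image $\pi g$ and the permutation π determine $(g,v)$. The map is therefore at most $n^{3\mu}$-to-one, and the error probability of the rule satisfies
$$\sum_gp(g)f(g,1)\ge n^{-3\mu-C_3}\sum_{(g,v)\text{ good}}p(g)f(g,v)\ge\exp\big(-n^{1/\gamma}(\log n)^{4\ell+5}\big).$$

Take
$$n_1=\Big\lfloor\big(L/(5\log L)^{4\ell+5}\big)^\gamma\Big\rfloor.$$
Since $\log n_1\le4\log L$, every rule of size at most $n_1/2$ has error greater than ε on $G_{n_1}$.

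The same holds for every $n\ge n_1$. Given the unlabeled graph $G_{n_1}$, one can grow it to size $n$ without knowing its labels, apply a rule for $G_n$, and keep the selected vertices that belong to the original graph. This preserves the error probability and does not increase the size. Hence $K_\ell(\varepsilon)>n_1/2$, which proves the lower bound. ∎

## References

1. L. Addario-Berry, A. Brandenberger, S. Briend, N. Broutin, G. Lugosi. Leaf stripping on uniform attachment trees. *Random Structures & Algorithms* 67 (2025), e70023.
2. L. Addario-Berry, C. Fontaine, R. Khanfir, L.-R. Langevin, S. Têtu. Optimal root recovery for uniform attachment trees and d-regular growing trees. arXiv:2411.18614.
3. S. Bhamidi, A. Sakanaveeti. Subcritical percolation and network archaeology on random recursive tree substrate networks. arXiv:2607.21428.
4. S. Briend, F. Calvillo, G. Lugosi. Archaeology of random recursive dags and Cooper–Frieze random networks. *Combinatorics, Probability and Computing* 32 (2023), 859–873.
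5. S. Bubeck, L. Devroye, G. Lugosi. Finding Adam in random growing trees. *Random Structures & Algorithms* 50 (2017), 158–172.
6. F. Burghart. Ancestries in random d-DAGs. arXiv:2606.30475.
7. L. Devroye, S. Janson. Long and short paths in uniform random recursive dags. arXiv:0906.0152.
8. L. Devroye, G. Lugosi, N. Maitra. Finding Adam in noisy trees. arXiv:2607.18201.
9. S. Janson. The number of descendants in a random directed acyclic graph. arXiv:2302.12467.
10. J. K. Sreedharan, A. Magner, A. Grama, W. Szpankowski. Inferring temporal information from a snapshot of a dynamic network. *Scientific Reports* 9 (2019).
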